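\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P\Gamma L}}
\newcommand{\pgamu}{\mathrm{P\Gamma U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{The Existential Transversal Property:\\ a Short Proof that the Threshold is Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group of degree $n$ has the \emph{$k$-existential transversal
property}, or \emph{$k$-et}, if one of its orbits on $k$-sets contains a
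section of every partition of the domain into $k$ parts. Ara\'ujo, Bentz and
Cameron proved that, for $8\le k\le n/2$, a transitive group with this
property is symmetric or alternating, and that $8$ cannot be lowered.

We give a short proof which can be checked by hand. An elementary exchange
argument shows that the group is $2$-homogeneous, and four short cases dispose
of the list of such groups. No use is made of the O'Nan--Scott theorem, base
sizes, Ramsey numbers or machine computation.
\end{abstract}

\section{Introduction}

In \cite{ABC}, Ara\'ujo, Bentz and Cameron studied the following condition on
a permutation group $G$ on a set $\Omega$ of size $n$. A \emph{$k$-partition}
is a partition of $\Omega$ into $k$ non-empty parts, and a \emph{section} of it
is a set with exactly one point in each part. The group has the
\emph{$k$-existential transversal property}, or \emph{$k$-et}, if there is a
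$k$-set $S$, called a \emph{witness}, whose orbit $S^G$ contains a section of
every $k$-partition. This weakens the $k$-universal transversal property of
\cite{ArCa}, which asks that every $k$-set be a witness, and that property in
turn weakens \emph{$k$-homogeneity} (transitivity on $k$-sets).

Our aim is to give a simpler proof of their threshold theorem
\cite[Theorems 1.2 and 4.1]{ABC}, which we state with the intransitive groups
included. (References to \cite{ABC} follow the arXiv version.)

\begin{theorem}\label{t:main}
Let $8\le k\le n/2$. A permutation group $G$ of degree $n$ has the $k$-et
property if and only if one of the following holds:
\begin{enumerate}\itemsep0pt
\item $G$ is $S_n$ or $A_n$;
\item $G$ fixes a point and induces $S_{n-1}$ or $A_{n-1}$ on the others.
\end{enumerate}
The bound $8$ is sharp, since $M_{24}$ has the $7$-et property.
\end{theorem}

The proof in \cite{ABC} reduces to primitive groups and goes through the
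classes of the O'Nan--Scott theorem, with a separate estimate for each family.
It also uses the base size theorems of Burness and his co-authors, a bound on
the Ramsey number $R(7,7)$, a computer search of almost simple primitive
groups of degree below $2500$, and further computations for $\pgaml(2,16)$
and $M_{24}$. Most of that work concerns groups which are not
$2$-homogeneous. In Section~\ref{s:et} we remove all of them at once.

\begin{theorem}\label{t:2hom}
For $8\le k\le n/2$, a transitive group of degree $n$ with the $k$-et property
is $2$-homogeneous.
\end{theorem}

In \cite[Proposition 2.10]{ABC} this is obtained directly only for
$n>R(k-1,k-1)$. Our proof is elementary and rests on one observation. In any
$G$-invariant graph, a densest and a sparsest $(k-1)$-set can both be found
inside the witness. Neither can be improved by exchanging one vertex, and this
leaves too little room for the degrees that a witness must have.

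Section~\ref{s:m24} treats the example $M_{24}$, and Section~\ref{s:8}
completes the proof from the list of $2$-homogeneous groups. The
classification of finite simple groups enters only through that list. Some
appeal to it is to be expected, since Theorem~\ref{t:main} implies that
$8$-transitive groups of degree at least $16$ are symmetric or alternating.
Section~\ref{s:semi} gives the consequence for regular semigroups. We do not
revisit the results of \cite{ABC} for $k\le7$, apart from the example.

Several ingredients come from earlier work, although we prove them here.
Propositions~\ref{p:basic}(b) and~\ref{p:intrans} are in \cite{ABC}, and
Proposition~\ref{p:basic}(c) is a form of the argument there about sets which
``cannot coexist''. Sieving groups by their order, and the configurations we
use in affine and projective spaces, are adapted from \cite{ArCa,ABC}. Degrees
in invariant graphs are used for a stronger homogeneity condition in
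\cite[Proposition 2.6]{ArCa}. The inequality of Proposition~\ref{p:order} is
due to Sterboul \cite{St} and was found again in \cite{ABN}; see \cite{BT} for
its history and the proof we follow. The exchange argument, the treatment of
the symplectic groups, and the arguments replacing the computations appear to
be new.

\section{The $k$-et property}\label{s:et}

In this section $G$ has the $k$-et property with witness $S$, and
$8\le k\le n/2$. We put $m=k-1$, so that
\[n\ge16,\qquad m\ge7,\qquad n-k\ge n/2\ge8.\]
An \emph{image} of a set always means an image under an element of $G$.

\begin{prop}\label{p:basic}
\begin{enumerate}\itemsep0pt
\item Let $X_1,\ldots,X_r$ partition $\Omega$, and let $k=j_1+\cdots+j_r$ with
$1\le j_i\le|X_i|$. Then some image of $S$ has exactly $j_i$ points in $X_i$
for every $i$.
\item Every set of at most $m$ points has an image contained in $S$.
\item If $|X|\ge m\ge|Y|$, then some image of $X$ contains all but at most one
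point of $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), cut each $X_i$ into $j_i$ non-empty parts. For (b), enlarge the set to
an $m$-set and apply (a) to it and its complement, with $k=m+1$. For (c), part
(b) shows that an image of $X$ contains all but at most one point of $S$, and
that $S$ contains an image of $Y$.
\end{proof}

We call the next result the \emph{order bound}.

\begin{prop}\label{p:order}
We have
\[|G|\ge|S^G|\ge\frac{2}{n-k+2}\binom nk\ge n(n-1)(n-2)\,\beta(n),\]
where $\beta(n)=(n-3)(n-4)(n-5)(n-7)/20160$.
\end{prop}

\begin{proof}
Given a $(k-2)$-set $U$, join $x,y\notin U$ if $U\cup\{x,y\}\in S^G$. This
graph is connected, since any splitting of $\Omega\setminus U$ into two parts
forms a $k$-partition with the singletons of $U$. So it has at least $n-k+1$
edges. Summing over $U$ gives $\binom k2|S^G|\ge(n-k+1)\binom n{k-2}$, which is
the middle inequality. The resulting bound increases with $k$ for $k\le n/2$,
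and the last expression is its value at $k=8$.
\end{proof}

\begin{prop}\label{p:intrans}
If $G$ is intransitive, then it fixes a point of $S$ and is $m$-homogeneous on
the remaining points of $\Omega$.
\end{prop}

\begin{proof}
Let $X$ be a smallest orbit, so that $|\Omega\setminus X|\ge k$.
Proposition~\ref{p:basic}(a) gives $|S\cap X|=1$, and if $|X|\ge2$ it also
gives $|S\cap X|=2$. Hence $X$ is a single point of $S$. By
Proposition~\ref{p:basic}(b), every $m$-set avoiding $X$ is an image of
$S\setminus X$.
\end{proof}

We now come to the main step.

\begin{proof}[Proof of Theorem~\ref{t:2hom}]
Suppose that $G$ is transitive but not $2$-homogeneous. An orbit on $2$-sets,
or its complement, is the edge set of a $G$-invariant regular graph $\Gamma$ of
valency $d$, where $1\le d\le(n-1)/2$. Write $d_X(v)$ for the number of
neighbours of $v$ in a set $X$, the \emph{degree of $v$ in $X$}.

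If $d=1$, then Proposition~\ref{p:basic}(c) fails when $X$ consists of one end
of each edge and $Y$ is the union of two edges. So $d\ge2$.

Apply Proposition~\ref{p:basic}(a) to a vertex, its neighbours and its
non-neighbours (of which there are at least $k$), with $k=1+j+(k-1-j)$. This
shows that
\begin{equation}\label{e:deg}
\text{for $1\le j\le\min(d,6)$, some $v\in S$ has $d_S(v)=j$.}
\end{equation}

Let $x$ and $y$ be vertices of $S$ of largest and smallest degree in $S$,
respectively, and put
\[A=S\setminus\{y\},\qquad B=S\setminus\{x\}.\]
Every $m$-set has an image inside $S$. So, among \emph{all} $m$-subsets of
$\Omega$, the set $A$ spans the most edges and $B$ the fewest. Let $a=d_A(w)$
be the smallest degree of a vertex of $A$ in $A$, and let $b=d_B(u)$ be the
largest degree of a vertex of $B$ in $B$.

Take any $z\notin S$. Exchanging $w$ for $z$ cannot increase the number of
edges in $A$, so $d_{A\setminus\{w\}}(z)\le a$. Exchanging $u$ for $z$ cannot
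decrease the number of edges in $B$, so $d_{B\setminus\{u\}}(z)\ge b$.
Therefore
\begin{equation}\label{e:swap}
b\le d_S(z)\le a+d_{\{y,w\}}(z)\qquad\text{for all }z\notin S.
\end{equation}
Since $n-k>d$, we can choose $z$ not adjacent to $y$, and so $b\le a+1$. We
claim that equality holds, and that $y$ and $w$ together have at most seven
neighbours outside $S$.

\paragraph{Case 1:} $d\ge5$. Put $j=\min(d,6)$. By \eqref{e:deg}, $S$ has
vertices of degrees $1$ and $2$. One of them lies in $A$, so $a\le2$. It also
has vertices of degrees $j$ and $j-1$. One of them lies in $B$, so
$b\ge j-2\ge3$. Hence $a=2$, $b=3$ and $d=5$. The vertex of degree $1$ cannot
lie in $A$, so it is $y$. Thus $y$ has four neighbours outside $S$, and $w$ has
at most three.

\paragraph{Case 2:} $2\le d\le4$. Take two non-adjacent vertices. At least
$n-10\ge m-2$ other vertices are adjacent to neither, so some $m$-set has two
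isolated vertices. Moving it into $S$, we find two vertices of degree at most
$1$ in $S$, whence $a\le1$.

Next, take a path on three vertices. At most $3d<n$ vertices lie on it or are
adjacent to it, and any other vertex is the centre of a second such path,
disjoint from the first. Move these six vertices into $S$. One of the two paths
avoids $x$, so $b\ge2$. Hence $a=1$ and $b=2$. Thus $w$ has at most three
neighbours outside $S$, and $y$ has at most four.

\medskip

This proves the claim. As $n-k\ge8$, some $z\notin S$ is adjacent to neither
$y$ nor $w$. Now \eqref{e:swap} gives $b\le a$, a contradiction.
\end{proof}

\section{An example}\label{s:m24}

We recall some facts from \cite[Chapter 10]{CS}. The $5$-transitive group
$M_{24}$ preserves the binary Golay code, a linear code of length $24$ and
minimum weight $8$. The supports of the words of weights $8$ and $12$ are the
\emph{octads} and \emph{dodecads}. Because of the minimum weight, an octad
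shares at most four points with another octad, and at most six with a dodecad.
The $759$ octads form one orbit. The stabiliser of an octad induces $A_8$ on
it, and its pointwise stabiliser is transitive on the other $16$ points.

\begin{prop}\label{p:m24}
The group $M_{24}$ has the $7$-et property.
\end{prop}

\begin{proof}
The $7$-sets meeting some octad in exactly six points form a single orbit
$\mathcal O$. No $7$-set has six or more points in each of two octads, and
\[759\cdot8+759\cdot28\cdot16=\binom{24}7.\]
So every $7$-set either lies in an octad or belongs to $\mathcal O$. Take any
section of a $7$-partition. If it lies in an octad, choose a point outside that
octad and substitute it for the representative of its part. The new section
belongs to $\mathcal O$.
\end{proof}

\section{The $k$-et property for $k\ge8$}\label{s:8}

We quote the classification of $2$-transitive groups (see
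\cite[Sections 7.3 and 7.4]{Cam} or \cite[Section 7.7]{DM}), combined with the
theorems of Kantor \cite{Kan} and of Livingstone and Wagner \cite{LW} on
homogeneous groups.

\begin{theorem}\label{t:list}
A $2$-homogeneous group of degree $n\ge16$ which does not contain $A_n$ is
permutation isomorphic to a subgroup of one of the following, where $p$ is
prime and $q=p^f$:
\begin{enumerate}\itemsep0pt
\item $\agl(D,p)$, on the points of affine space of dimension $D\ge1$;
\item $\pgaml(D+1,q)$, on the points of projective space of dimension $D\ge1$;
\item $\Sp(2r,2)$ with $r\ge3$, on the $2^{2r-1}\pm2^{r-1}$ quadratic forms of
one type which polarise to the symplectic form;
\item $\pgamu(3,q)$ or $\Aut({}^2G_2(q))$ with $n=q^3+1$, or
$\Aut({}^2B_2(q))$ with $n=q^2+1$;
\item $M_{24}$, $M_{23}$, $\Aut(M_{22})$, $\HS$ or $\Co_3$, with
$n=24,23,22,176,276$ respectively.
\end{enumerate}
Moreover, for $m\ge6$, an $m$-homogeneous group of degree at least $2m$ is
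symmetric or alternating.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The groups in the statement have the $k$-et property. For $S_n$ and $A_n$ any
$k$-set is a witness. For the others any $k$-set through the fixed point is a
witness, since these sets form one orbit and every partition has a section
through that point. Sharpness is Proposition~\ref{p:m24}.

Conversely, let $G$ have the $k$-et property, and keep the notation of
Section~\ref{s:et}. If $G$ is intransitive, we are done by
Proposition~\ref{p:intrans} and the last sentence of Theorem~\ref{t:list}.
Otherwise $G$ is $2$-homogeneous, by Theorem~\ref{t:2hom}. Suppose that it does
not contain $A_n$. A witness for $G$ is a witness for every overgroup, so we
may take $G$ to be one of the groups listed in Theorem~\ref{t:list}.

\paragraph{Case 1:} $G$ is $\agl(1,p)$, $\agl(2,p)$, a group of type (d),
$\pgaml(2,q)$ with $q\ne16$, $\HS$ or $\Co_3$.

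Put $\gamma=|G|/(n(n-1)(n-2))$. None of these groups has degree $16$, so the
order bound gives $\gamma\ge\beta(n)\ge\beta(17)=13/12$.

The stabiliser of two points has order $1$ in $\agl(1,p)$, $n-p$ in
$\agl(2,p)$, $2f(q^2-1)$ in $\pgamu(3,q)$, and $f(q-1)$ in the Ree and Suzuki
cases. As $2f\le q$, each of these numbers is at most $n-2$, so $\gamma\le1$.

For $\pgaml(2,q)$ we have $\gamma=f$. Hence $f>1$, which forces $q\ge25$. But
then $\beta(n)>(n-7)/2>\log_2n>f$.

Finally, $|\HS|=44352000$ and $|\Co_3|=495766656000$ give $\gamma<24000$,
whereas $\beta(176)>42000$.

\paragraph{Case 2:} $G=\pgaml(2,16)$, so that $n=17$, $k=8$ and $|G|=16320$.

The involution $\sigma:t\mapsto t^4$ has five fixed points and six $2$-cycles.
Let $X$ be the $7$-set formed by the fixed points and one $2$-cycle. The
subgroup generated by $\pgl(2,4)$ and $t\mapsto t^2$ has order $240$ and
centralises $\sigma$. So the stabiliser of $X$ has order at least $240/6=40$,
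and $X$ has at most $408$ images. Every member of $S^G$ consists of an image of
$X$ and one of ten further points. Hence $|S^G|\le4080$, while the order bound
requires $|S^G|\ge\frac2{11}\binom{17}8=4420$.

\paragraph{Case 3:} $G$ is $M_{24}$, $M_{23}$ or $\Aut(M_{22})$.

Here $G$ is the stabiliser in $M_{24}$ of a set $I$ of $i\le2$ points, acting
on the other $24-i$ points. Obtain $X$ and $Y$ by removing $I$ from a dodecad
and an octad containing it, respectively. Every image of $X$ misses at least
two points of $Y$. Also $|X|=12-i\ge n/2-1\ge m$, and $|Y|=8-i\le m$ unless
$i=0$ and $k=8$. With this exception, Proposition~\ref{p:basic}(c) is
contradicted.

If $i=0$ and $k=8$, apply Proposition~\ref{p:basic}(a) to an octad and its
complement. We find one octad meeting $S$ in exactly seven points and another
meeting it in exactly six. These distinct octads share at least five points,
which is impossible.

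\paragraph{Case 4:} $G$ is $\agl(D,p)$ with $D\ge3$, $\pgaml(D+1,q)$ with
$D\ge2$, or $\Sp(2r,2)$.

We first put the symplectic groups into the same form as the others. Let
$D=2r$, let $V=\GF(2)^D$ carry the symplectic form $(\,,)$, and fix
$Q\in\Omega$. The quadratic forms with this polarisation are
$Q_v=Q+(v,\cdot)$ for $v\in V$, and $G$ acts on the parameter $v$ by affine
maps. Since $Q_v(x)=Q(x+v)+Q(v)$, the forms $Q_v$ and $Q$ have the same type
precisely when $Q(v)=0$. So we identify $\Omega$ with the \emph{quadric}
$\{v:Q(v)=0\}$ in the affine space $V$.

We shall need a basis $v_1,\ldots,v_D$ of $V$ which, together with its sum $s$,
lies in $\Omega$. Take a hyperbolic pair $v_1,v_2$. Its orthogonal complement
is non-degenerate of dimension at least $4$, so has a basis $v_3,\ldots,v_D$ of
singular vectors (see \cite[Chapter 11]{Tay}). If $Q(s)=1$, replace $v_3$ by the
singular vector $v_3+v_1$. The new sum is singular, because
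$Q(s+v_1)=Q(s)+(s,v_1)=0$.

In all three families, then, $\Omega$ spans an affine or projective space of
dimension $D$ on which $G$ acts by collineations. Let $e$ be the least
dimension of a flat (affine or projective subspace) containing at least $m$
points of $\Omega$, and let $X$ be the set of points of $\Omega$ in such a flat.

If $\Omega$ is the whole space, it has seven points in a flat of dimension at
most $3$. The quadric contains at least $7/16$ of the points of $V$, so by
averaging it has seven points in a flat of dimension $4$. Adding $m-7$ more
points, we obtain
\begin{equation}\label{e:dim}
e\le m-4\ \text{ for the whole space},\qquad e\le m-3\ \text{ for the quadric}.
\end{equation}
In each of the following subcases we contradict Proposition~\ref{p:basic}(c).

\subparagraph{Case 4(a):} $e\le D-2$. Let $Y$ consist of $e+3$ independent
points of $\Omega$. Then $|Y|\le m$ by \eqref{e:dim}, and an image of $X$
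contains at most $e+1$ points of $Y$.

\subparagraph{Case 4(b):} $e=D-1$. Each image of $X$ lies in a hyperplane. So
it is enough to find $Y\subseteq\Omega$ with $|Y|\le m$ which still spans the
space after any one point is deleted. The following sets do so, and are small
enough by \eqref{e:dim}.
\begin{itemize}\itemsep0pt
\item In projective space, take a frame, of size $D+2=e+3$.
\item In the quadric, take $\{0,v_1,\ldots,v_D,s\}$, of size $e+3$. Each of its
points is the sum of the other $D+1$, and this is an affine combination since
$D+1$ is odd.
\item In affine space, take any basis $v_1,\ldots,v_D$ with sum $s$, and the
set $\{0,v_1,\ldots,v_D,s,v_1+v_2\}$, of size $e+4$. Each $v_i$ is an affine
combination of $0$, $s$ and the other basis vectors, and $0$ is an affine
combination of $v_1$, $v_2$ and $v_1+v_2$.
\end{itemize}

\subparagraph{Case 4(c):} $e=D$. In an affine space over $\GF(2)$, one of two
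parallel hyperplanes contains at least $n/2>m$ points of $\Omega$. So here
$\Omega$ is a projective space, or an affine space with $p\ge3$. A hyperplane
$Y$ has fewer than $m$ points. It is enough to find a set $T$ which meets every
hyperplane in at least two points and has $|T|\le\lceil n/2\rceil+1$. For then
$\Omega\setminus T$ has at least $m$ points, and each of its images misses at
least two points of $Y$.

In projective space, let $T$ be the union of the three sides of a triangle.
Every hyperplane meets all three lines, and they have no common point. We have
$|T|=3q$. The required bound follows from $n\ge16$ if $q\le3$, and from
$\lceil n/2\rceil+1\ge(q^2+q+4)/2\ge3q$ if $q\ge4$.

In affine space, let $T$ consist of a hyperplane $H$ and two points from each
of the other hyperplanes parallel to $H$. Any further hyperplane meets $H$ in
$p^{D-2}\ge3$ points. Since $2p-3\le p^3/6\le n/6$, we have
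$|T|=n/p+2p-2\le n/2+1$.

\medskip

The four cases exhaust the list, and the theorem is proved.
\end{proof}

\section{Applications to semigroups}\label{s:semi}

A semigroup is \emph{regular} if each element $s$ satisfies $sus=s$ for some
element $u$. For completeness we deduce the part of the semigroup theorem of
\cite{ABC} which concerns $k\ge8$, following \cite{LMM} and
\cite[Section 7]{ABC}.

\begin{cor}
Let $8\le k\le n/2$, let $G\le S_n$, and let $S$ be a $k$-set. Then
$\langle G,t\rangle$ is regular for every transformation $t$ with image $S$ if
and only if $G$ is as in Theorem~\ref{t:main}(a), or as in
Theorem~\ref{t:main}(b) with its fixed point in $S$.
\end{cor}

\begin{proof}
Suppose that these semigroups are regular. Given a $k$-partition, choose $t$
with this kernel and with image $S$. An equation $tut=t$ writes $t$ as a
product beginning with $tgt$, for some $g\in G$. So $tgt$ has rank $k$, and $Sg$
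is a section. Thus $S$ is a witness, and Theorem~\ref{t:main} and
Proposition~\ref{p:intrans} apply.

Conversely, let $s\in\langle G,t\rangle\setminus G$. It suffices to find
$u\in\langle G,t\rangle$ mapping the image of $s$ onto a section of its kernel,
for then $us$ permutes that image and $s(us)^j=s$ for some $j\ge1$. We can take
$u\in G$ in case (a), and also in case (b) if the image of $s$ contains the
fixed point $\alpha$. Otherwise $\alpha t\ne\alpha$ and $s$ has rank less than
$k$. So some $g\in G$ maps the image of $s$ to a set which meets
$\alpha t^{-1}$ and on which $t$ is injective. Then $gt$ maps the image
bijectively to a set containing $\alpha$, and a further element of $G$ takes
this set to a section.
\end{proof}

\section{Problems}

\begin{problem}
Can the exchange argument be extended to $5\le k\le7$? It cannot extend to
$k=4$, because of the Higman--Sims group of degree $100$
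\cite[Theorem 2.11]{ABC}.
\end{problem}

\begin{problem}
Prove, without the classification of finite simple groups, that a transitive
$k$-et group with $8\le k\le n/2$ is $4$-homogeneous.
\end{problem}

\end{document}
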